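# The asymptotic eigenvalue distribution of banded sampling matrices with complex polynomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-Hermitian band matrices whose diagonals are sampled from complex polynomials. For every band width, every degree and almost every choice of the coefficients, we prove that the eigenvalue-counting measures converge and that the limit lives on finitely many analytic arcs. Its potential and density are expressed through periods of the spectral curve. This extends the existence and structure part of a theorem of Blaschke and Štampach on Lommel polynomials. For generic polynomial symbols, it confirms conjectures of Bourget, Loya and McMillen and of Shapiro.

## 1. Introduction and main results

Let $R_{n,\nu}(x)$ denote the Lommel polynomials. Blaschke and Štampach [3] proved that, for $\alpha>0$, the zeros of
$$Q_n^{(\alpha)}(z)=R_{n,(1-n-nz)/2}(i\alpha n)$$
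have a limiting distribution carried by finitely many curves, and they computed it. These zeros are the eigenvalues of a tridiagonal matrix whose diagonal samples a linear function. Our aim is to treat any band width and polynomials of any degree.

Let $q,r\ge1$ and $\ell=q+r$. A *symbol* $\sigma$ and real offsets $\theta_j$ define $n\times n$ band matrices $T_n$ by
$$\sigma(x,\lambda)=\sum_{j=-q}^{r}a_j(x)\lambda^j,\qquad (T_n)_{k,k+j}=a_j\Big(\frac{k+\theta_j}{n}\Big),\quad 0\le k,\,k+j<n .$$
We write $\mu_n$ for the normalized eigenvalue-counting measure of $T_n$. The offsets $\theta_j=j/2$ give the Kac–Murdock–Szegő matrices. The symbol $b(x)+a(x)(\lambda+\lambda^{-1})$ with $\theta_{-1}=0$ and $\theta_0=\theta_1=1$ gives the sampling Jacobi matrices $J_n(a,b)$, for which the convergence of $\mu_n$ is posed as an open problem in [3, Section 5]. The polynomial $Q_n^{(\alpha)}$ corresponds to $a=i\alpha$, $b=2x-1$ and $\theta_0=1/2$.

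The limit of $\mu_n$ is classical for Hermitian matrices [10, 11] and for constant coefficients [9, 14]. Bourget, Loya and McMillen [5, Problem 3] conjectured that in the non-Hermitian case it exists and lives on finitely many analytic arcs. The closest work to ours is that of Shapiro [15]. He states the conjecture for generic piecewise analytic symbols and shows that convergence can fail for a non-generic polynomial symbol. Using the complex WKB method, he proves the conjecture for $\sigma=V(x)+\alpha(\lambda+\lambda^{-1})$, $\alpha>0$, when $\operatorname{Im}V$ is strictly monotone and $V$ has a suitable holomorphic extension. His results for non-monotone $\operatorname{Im}V$ are conditional, and variable off-diagonals and wider bands are left open. Randomly perturbed matrices are studied in [8], and the analogous Sturm–Liouville problem in [16].

**Theorem 1.** *Fix $q,r,d\ge1$ and the offsets. For Lebesgue-almost every symbol whose coefficients $a_j$ are complex polynomials of degree at most $d$, the measures $\mu_n$ converge weakly. The support of the limit is a finite union of points and pairwise disjoint open analytic arcs.*

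*The same holds for $J_n(a,b)$, for almost every pair of complex polynomials with $\deg a\le d'$ and $\deg b\le d$, whenever $0\le d'\le d$.*

Theorem 1 follows from a criterion which also describes the limit. Put $P_z=\lambda^q(\sigma-z)$. A polynomial symbol is *admissible* if the following conditions hold.

- **(A1)** Each of $a_{-q}$ and $a_r$ has only simple zeros, none of them in $[0,1]$.
- **(A2)** For large $|x|$, the ratios $\lambda_i/\lambda_j$, $i\neq j$, of the roots of $P_z(x,\cdot)$ stay away from $1$, locally uniformly in $z$.
- **(A3)** The function $\sigma$ on $\mathbb C\times\mathbb C^*$ and the functions $\sigma(0,\cdot)$, $\sigma(1,\cdot)$ on $\mathbb C^*$ have only nondegenerate critical points. No critical point of $\sigma$ has $x\in\{0,1\}$.

Let $\Sigma$ be the finite set of critical values of these three functions. For $z\notin\Sigma$ the curve $L=\{P_z=0\}\subset\mathbb C\times\mathbb P^1$ is smooth. Its points with $\lambda\in\{0,\infty\}$ are called *punctures*, and $L^\circ$ is their complement. Let $S$ be the set of the $2\ell$ points of $L$ over $x=0$ and $x=1$. For $\gamma\in\Gamma:=H_1(L^\circ,S;\mathbb Z)$ define the *period*
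$$Z_\gamma=\langle x\log\lambda,\partial\gamma\rangle-\int_\gamma x\,\frac{d\lambda}{\lambda},\tag{1}$$
where a branch of $\log\lambda$ is fixed at each point of $S$. The real part does not depend on these branches. The *degree* of $\gamma$ is the total multiplicity of $\partial\gamma$ over $x=1$.

Small loops around punctures $(\zeta,0)$ and $(\zeta',\infty)$ have periods $-2\pi i\zeta$ and $2\pi i\zeta'$. Over a common zero of $a_{-q}$ and $a_r$, the sum of the two loops therefore has period zero. Let $\Gamma_0$ be the subgroup generated by these sums. We call $\sigma$ *nonresonant* if, for some $z\notin\Sigma$,
$$\operatorname{Re}Z_\gamma\ne0\quad\text{for every }\gamma\in\Gamma\setminus\Gamma_0\text{ of degree zero}.\tag{2}$$
By analytic continuation in $\mathbb C\setminus\Sigma$, condition (2) then holds for almost every $z$.

**Theorem 2.** *If $\sigma$ is admissible and nonresonant, then $\mu_n$ converges weakly to a probability measure $\mu$ without atoms, with the following properties.*

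1. *Near each point of $\mathbb C\setminus\Sigma$ there is a finite set $\mathcal K\subset\Gamma$ such that*
$$\int\log|z-w|\,d\mu(w)=\int_0^1\log|a_r(x)|\,dx+\max_{\gamma\in\mathcal K}\operatorname{Re}Z_\gamma(z).$$
2. *The support of $\mu$ is a finite union of points and pairwise disjoint open analytic arcs. If $\gamma$ and $\gamma'$ give the maximum on the two sides of an arc, then on that arc*
$$d\mu=\frac1{2\pi}\left|\int_{\gamma-\gamma'}\frac{dx}{\lambda\,\partial_\lambda\sigma}\right|\,|dz|.$$
3. *If $a_{-q}$ and $a_r$ have no common zero, then $\mu$ does not depend on the offsets.*

The Lommel symbol satisfies the hypotheses for every $\alpha\in\mathbb C\setminus\{0\}$. There $L\cong\mathbb C^*$, and taking the unit circle for $\gamma-\gamma'$ gives the constant density $1/2$ found in [3]. Unlike [3] and [15], we do not identify the maximizing cycles explicitly.

Section 2 contains preliminaries. Theorem 2 is proved in Section 3. In Section 4 we deduce Theorem 1 and give explicit examples.

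## 2. Preliminaries

### 2.1. The method

The eigenvalues of all $T_n$ lie in a fixed disc. Hence, if $n^{-1}\log|\det(T_n-z)|\to U(z)$ almost everywhere, then $\mu_n\to\Delta U/2\pi$ weakly.

We find $U$ without special functions or Stokes geometry. We show that the transfer matrix essentially depends only on the numbers $nZ_\gamma$, and that it is $2\pi i$-periodic in them. This makes it asymptotically a finite sum of exponentials, to which a theorem of Poincaré type applies.

Throughout, $h=1/n$ and $G^\pm(x)=G(x\pm h)$. A *pencil* is a pair $\mathcal B=(E,F)$ of holomorphic $\ell\times\ell$ matrix functions of $x$. With $A=E^{-1}F$ we put
$$M_n(\mathcal B)=\textstyle\bigwedge^r\big(A(1-h)\cdots A(h)A(0)\big).$$
Other matrices will act on $\bigwedge^r\mathbb C^\ell$ without change of notation. The *gauge transformation* given by invertible holomorphic matrices $(\tilde G,G)$ is
$$(E,F)\mapsto\big(\tilde GE(G^+)^{-1},\,\tilde GFG^{-1}\big).$$
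It replaces $M_n$ by $G(1)M_nG(0)^{-1}$. It preserves the *singular points* of the pencil, meaning the zeros of $\det E$ and the zeros of $\det F$.

The *companion pencil* $\mathcal P$ of $P=\sum_{j=0}^\ell c_j(x)\lambda^j$ has $E=\operatorname{diag}(1,\dots,1,c_\ell)$, while $F$ has ones on the superdiagonal and last row $(-c_0,\dots,-c_{\ell-1})$. Thus $\det(\lambda E-F)=P$.

Let $\mathcal P_{z,n}$ be the companion pencil of $\lambda^q\big(\sum_ja_j(x+\theta_jh)\lambda^j-z\big)$, and let $\mathbf e$ be the exterior product of the last $r$ basis vectors. Then
$$\det(T_n-z)=\pm\,\mathbf e^TM_n(\mathcal P_{z,n})\,\mathbf e\,\prod_{k=0}^{n-1}a_r\big((k+\theta_r)h\big).\tag{3}$$
To see this, consider the triangular map sending $(\psi_0,\dots,\psi_{n+r-1})$ to $\psi_0,\dots,\psi_{r-1}$ followed by the $n$ untruncated rows of $(T_n-z)\psi$, where $\psi_k=0$ for $k<0$. Its lower left $n\times n$ block is $T_n-z$. The lower left $r\times r$ block of its inverse is the lower right block of $A(1-h)\cdots A(0)$. So (3) is Jacobi's identity for complementary minors.

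We use the following form of the Poincaré–Perron theorem; compare [12].

**Lemma 3.** *Let $D$ be an invertible diagonal matrix, and let nonzero vectors $v_n$ satisfy $v_{n+1}=Dv_n+o(|v_n|)$. Then $|v_n|^{1/n}$ converges to the modulus of an eigenvalue of $D$. The coordinates of $v_n$ belonging to eigenvalues of any other modulus are $o(|v_n|)$.*

*Proof.* Split $v_n=v_n^>+v_n^<$ at a gap between the moduli, and put $\tau_n=|v_n^>|/|v_n^<|\in[0,\infty]$. There is $\beta>1$ such that, for each $\delta>0$ and all large $n$, the inequality $\tau_n\ge\delta$ implies $\tau_{n+1}\ge\beta\min(\tau_n,1/\delta)$. Hence $\tau_n\to0$ or $\tau_n\to\infty$. This holds at every gap, so one modulus dominates, and both claims follow. ∎

### 2.2. Preliminary facts on pencils and periods

Fix an admissible symbol and any $z_*\in\mathbb C$. Choose $\eta>0$ and $\Lambda>1$ such that, for $P=P_{z_*}$,
$$\|A^{\pm1}\|<\Lambda\ \text{ on }[0,1],\qquad c_0c_\ell\ne0\ \text{ and }\ |1-\lambda_i/\lambda_j|>\eta\ \ (i\neq j)\ \text{ for large }|x|.\tag{4}$$
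Put $k_0=5(2+1/\eta)$. Fix $R>2$ so large that the second part of (4) holds for $|x|\ge R/2$ and
$$2^{R/(k_0+1)}>4\Lambda^2 .\tag{5}$$

Below, $P$ is a polynomial of degree at most $\ell$ in $\lambda$ and of any degree in $x$. It is taken so close to $P_{z_*}$ on $|x|\le5R$ that (A1) and (4) persist on this disc. Its curve $L$ is considered over $|x|<5R$; for $P=P_z$ this does not change $\Gamma$.

We call $P$ *regular* if $dP\ne0$ on $L$ and $L$ is unramified over $0$ and $1$. In that case $P(x,\cdot)\not\equiv0$ for every $x$, because a line $x=\mathrm{const}$ in $L$ would meet the rest of $L$. The periods (1) form a vector $Z(P)\in\operatorname{Hom}(\Gamma,\mathbb C)$. Differentiating (1) with the $x$-projection of $\gamma$ fixed gives
$$dZ_\gamma[\dot P]=\int_\gamma\omega[\dot P],\qquad \omega[\dot P]=-\frac{\dot P\,dx}{\lambda\,\partial_\lambda P}=\frac{\dot P\,d\lambda}{\lambda\,\partial_xP}.\tag{6}$$
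The form $\omega[\dot P]$ is holomorphic on $L^\circ$ and has at most simple poles at the punctures.

For a perturbation $\mathcal E=(\delta E,\delta F)$ of $\mathcal P$, let $\delta P$ be the first variation of $\det(\lambda E-F)$, and put $\omega[\mathcal E]=\omega[\delta P]$. Away from singular points and branch points, let $\Pi_i$ be the spectral projections of $A$. On the $i$th sheet of $L$ we then have
$$\omega[\mathcal E]=\operatorname{tr}\big(\Pi_iX[\mathcal E]\big)\,dx,\qquad X[\mathcal E]:=\delta A\,A^{-1}=E^{-1}(\delta F\,A^{-1}-\delta E).\tag{7}$$

**Lemma 4.** *Let $P$ be regular. Over any disc in $|x|<5R$ the following hold.*

1. *If $f$ is holomorphic on $L$, then $G_f=\sum_if(x,\lambda_i)\Pi_i$ extends holomorphically. There is a holomorphic $\tilde G_f$ with $\tilde G_f\mathcal P=\mathcal PG_f$. Both matrices are invertible if $f$ has no zeros.*
2. *If $\omega[\mathcal E]=0$, then $\mathcal E=\tilde Y\mathcal P-\mathcal PY$, where $(\tilde Y,Y)(x)$ is obtained from $\mathcal E(x)$ by a linear map holomorphic in $x$. This map can be chosen to depend holomorphically on local parameters in $P$.*

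*Proof.* Locally choose $\lambda_0$ such that $C=\lambda_0E-F$ is invertible. In the coordinate $w=1/(\lambda_0-\lambda)$, the curve is $\det(w-C^{-1}E)=0$. By Weierstrass division, $f$ is a polynomial in $w$ with coefficients holomorphic in $x$. Substituting $C^{-1}E$ for $w$ gives $G_f$, and we set $\tilde G_f=CG_fC^{-1}$. Also $G_fG_{1/f}=I$ when $f$ has no zeros.

For fixed $x$, the kernel of $(\tilde Y,Y)\mapsto\tilde Y\mathcal P-\mathcal PY$ is isomorphic to the commutant of $C^{-1}E$. This has dimension $\ell$, since $\lambda E-F$ has corank at most one for each $\lambda\in\mathbb P^1$. The image therefore has codimension $\ell$. It lies in $\{\mathcal E:\delta P\in\mathbb CP\}$, which also has codimension $\ell$, so the two spaces coincide. We obtain a surjection of holomorphic vector bundles over a polydisc, and such a surjection splits. Finally, $\omega[\mathcal E]=0$ means that $\delta P(x,\cdot)\in\mathbb CP(x,\cdot)$ for every $x$. ∎

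We will also use the identity $\operatorname{tr}(\Pi_iG_f')\,dx=df$ on the $i$th sheet.

## 3. Proof of the main result

### 3.1. Periods as coordinates

**Lemma 5.** *There is an affine space $\mathcal V$ of polynomials containing all $P_z$, with holomorphic coordinates $(\epsilon_1,\dots,\epsilon_k,t_1,t_2,\dots)$ near $P_{z_*}$, that has the following properties. The regular points are those with $\epsilon_1\cdots\epsilon_k\ne0$. Each $\epsilon_i(P_z)$ has a simple zero at $z_*$. For a basis $\{\delta_i,\gamma_j\}$ of $\Gamma$ and constants $c_{ji}$,*
$$Z_{\gamma_j}=t_j+\sum_ic_{ji}\psi_i,\qquad (Z_{\delta_i},\psi_i)=(\epsilon_i,\ \epsilon_i\log\epsilon_i)\ \text{ or }\ (\epsilon_i^{3/2},\ \epsilon_i^{3/2}).\tag{8}$$
*In particular, $Z$ is a local coordinate on $\mathcal V$ at every regular point near $P_{z_*}$. If $z_*\notin\Sigma$, then $k=0$.*

*Proof.* By (A1) and (A3), the curve $L_*$ of $P_{z_*}$ fails to be regular only at finitely many points $w_1,\dots,w_k$. Each is a node or a simple tangency with one of the lines $x=0$, $x=1$. A nearby regular curve has a vanishing class $\delta_i$ at $w_i$. It is a circle in the first case and an arc joining two points of $S$ in the second. At these two points we use the same branch of $\log\lambda$. Since $L_*^\circ$ has no compact component, the $\delta_i$ extend to a basis of $\Gamma$ by classes $\gamma_j$ which degenerate to a basis of $H_1(L_*^\circ,S)$.

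Work first in the space of all polynomials of a sufficiently large fixed degree in $x$. The Morse lemma with parameters gives $Z_{\delta_i}=\epsilon_i$ at a node and $Z_{\delta_i}=\epsilon_i^{3/2}$ at a tangency. Here $\epsilon_i$ is a unit times the critical value near $w_i$ of $P$, or of its restriction to the line. Thus, at $P_{z_*}$, the differential $d\epsilon_i[\dot P]$ is a nonzero multiple of $\dot P(w_i)$. These differentials are independent, because at most $\ell$ of the $w_i$ lie over one $x$.

A turn around $\epsilon_i=0$ adds a multiple of $\delta_i$ to $\gamma_j$. It fixes $\delta_i$ at a node and reverses it at a tangency; see the Picard–Lefschetz formula [1]. For suitable $c_{ji}$, the functions $t_j$ defined by (8) are therefore single-valued and bounded, hence holomorphic.

We claim that $d(\epsilon,t)$ is surjective at $P_{z_*}$. If $\dot P$ vanishes at all $w_i$, then letting $z\to z_*$ in (6) gives $dt_j[\dot P]=\int_{\gamma_j}\omega[\dot P]$ on $L_*$. It suffices to realize arbitrary values of these integrals.

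An open Riemann surface carries forms with prescribed simple poles and periods, and holomorphic functions with finitely many prescribed jets [7, §§26, 28]. Apply this to the normalization of $L_*$. Its only possible compact components are lines $x=\mathrm{const}$, on which the single closed period is realized by a multiple of $d\lambda/\lambda$. So we can match the closed periods on every component. Each node has a branch on a noncompact component. Adding the differential of a holomorphic function, we can therefore match the remaining integrals and make the form vanish at the tangencies.

The resulting form is $\omega[\dot P]$ for a section $\dot P$ of $\mathcal O(\ell)$ on $L_*$ that vanishes at all $w_i$. This section extends to $\{|x|<5R\}\times\mathbb P^1$, where $H^1(\mathcal O)=0$. Approximating it by polynomials that vanish at the $w_i$ proves the claim.

To choose $\mathcal V$ through the line $\{P_z\}$, we need $d(\epsilon,t)[\partial_zP_z]\ne0$. This is clear if $k\ge1$, since $\partial_zP_z=-\lambda^q$. Suppose that it fails for $k=0$. Then $\omega[\lambda^q]=dg$ on the whole algebraic curve, with $g$ holomorphic and $g|_S=0$. By (4), for large $|x|$,
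$$|\lambda\,\partial_\lambda P|\ge\eta^{\ell-1}\max(|c_0|,|c_\ell\lambda^\ell|)\ge\mathrm{const}\,|\lambda|^q,$$
so $g=O(|x|)$. The holomorphic function $g/(x(x-1))$ then tends to zero at infinity. Hence $g=0$, a contradiction. ∎

### 3.2. Reduction to finitely many parameters

Fix a regular point $P_\circ\in\mathcal V$ near $P_{z_*}$. For $Z$ near $Z(P_\circ)$, let $\mathcal P^Z$ be the companion pencil of the nearby polynomial in $\mathcal V$ with periods $Z$. Put $M_n(Z)=M_n(\mathcal P^Z)$.

All estimates hold for large $n$, uniformly in $Z$. Their constants may depend on $P_\circ$, but $R$ does not. We write $M\simeq M'$ if $M=(I+O(h))M'(I+O(h))$.

**Proposition 6.** *Let $\mathcal B=\mathcal P^Z+h\mathcal E$, where $\mathcal E=O(1)$ is holomorphic on $|x|\le4R$ and may depend on $n$. Then $M_n(\mathcal B)\simeq M_n(Z')$, where*
$$Z'_\gamma=Z_\gamma+h\int_\gamma\omega[\mathcal E]+O(h^2),$$
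*and $\mathcal P^{Z'}$ has exactly the same singular points in $|x|<R$ as $\mathcal B$.*

The proof is an iteration that gives up a width $O(h)$ of the domain at each step, as in Neishtadt's averaging method [13].

*Proof.* **Step 1: the first order.** Write $\mathcal P=\mathcal P^Z$. Choose a perturbation $\mathcal D$ along $\mathcal V$ such that $\omega[\mathcal E-\mathcal D]$ has zero integral over every class in $\Gamma$. Then $\omega[\mathcal E-\mathcal D]=-dg$, with $g$ holomorphic and $g|_S=0$.

Apply the gauge transformation $(\tilde G,G)=(\tilde G_{e^g},G_{e^g})$. It leaves $M_n$ unchanged, because $G(0)=G(1)=I$. The new pencil is $\mathcal P+h\tilde{\mathcal E}+O(h^2)$, where
$$\tilde{\mathcal E}=\tilde G\mathcal EG^{-1}-(EG'G^{-1},0).$$
By (7), $\omega[\tilde{\mathcal E}]=\omega[\mathcal E]+dg=\omega[\mathcal D]$. By Lemma 4(2), a further gauge transformation of the form $I+O(h)$ gives the pencil $\mathcal P+h\mathcal D+O(h^2)$ on $|x|\le3R$.

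By (6), the periods of $\mathcal P+h\mathcal D$ are as stated in the proposition. From now on $\mathcal P=(E,F)$ denotes this companion pencil.

**Step 2: an adapted norm.** For $R/2\le|x|\le3R$, split a perturbation as $\mathcal E=\mathcal E^\parallel+\mathcal E^\perp$, where
$$\mathcal E^\parallel=-\Big(E\sum_i\Pi_iX[\mathcal E]\Pi_i,\ 0\Big).$$
Then $\omega[\mathcal E^\perp]=0$. Define
$$|Y|_x=\max_{i,j}\|\Pi_iY\Pi_j\|,\qquad |\mathcal E|_x=|E^{-1}\delta E|_x+|E^{-1}\delta FA^{-1}|_x,\qquad |\mathcal E|^*_x=|\mathcal E^\perp|_x+\kappa|\mathcal E^\parallel|_x .$$

Let $\mathcal L_x\mathcal E=(EY,0)$, where Lemma 4(2) is used to solve $\tilde Y\mathcal P-\mathcal PY=-\mathcal E^\perp$. Applying $X[\cdot]$ to this equation gives
$$(1-\lambda_i/\lambda_j)\,\Pi_iY\Pi_j=-\Pi_iX[\mathcal E^\perp]\Pi_j .$$
The off-diagonal blocks of $Y$ are thus bounded by $|\mathcal E^\perp|_x/\eta$. The diagonal blocks are $O(|\mathcal E^\perp|_x)$. We fix $\kappa>0$ so small that $\mathcal L_x$ has norm at most $1+1/\eta$ with respect to $|\cdot|_x^*$.

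For $2R\le\rho\le3R$ put $\|\mathcal E\|_\rho=\max_{R\le|x|\le\rho}|\mathcal E(x)|_x^*$. By the maximum principle, $\mathcal E=O(\|\mathcal E\|_\rho)$ on the whole disc $|x|\le\rho$.

**Step 3: halving the error.** Suppose that the current pencil is $\mathcal P+\mathcal D+\mathcal E$, where $\mathcal D=O(h^2)$ is a perturbation along $\mathcal V$ and $\|\mathcal E\|_\rho\le\varepsilon=O(h^2)$.

As in Step 1, choose $\mathcal D_1=O(\varepsilon)$ along $\mathcal V$ and $g=O(\varepsilon)$ with $\omega[\mathcal E-\mathcal D_1]=-dg$. Put $K=G_g$ and $\tilde K=\tilde G_g$. Use Lemma 4(2) to solve
$$\tilde Y\mathcal P-\mathcal PY=-\mathcal E+\mathcal D_1+(EK',0).$$
On the annulus we have $K'=\sum_i(g_i'\Pi_i+g_i\Pi_i')$, where $g_i$ is $g$ on the $i$th sheet. So (7) gives
$$(EK',0)=\mathcal E^\parallel+\cdots,\qquad (EY,0)=\mathcal L_x\mathcal E+\cdots,\tag{9}$$
where the omitted terms and their first derivatives are $O(\varepsilon)$. In particular, $K,\tilde K,K',Y,\tilde Y$ are $O(\varepsilon)$ on $|x|\le\rho$.

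Apply the gauge transformation
$$\tilde G=(I+\tilde Y)(I+\tilde K/h),\qquad G=(I+Y)(I+K/h).$$
The identity $\tilde K\mathcal P=\mathcal PK$ is exact, and $K/h=O(h)$. Hence the result is $\mathcal P+\mathcal D+\mathcal D_1+\mathcal E_1$, with
$$\mathcal E_1=-\Big(E\Big[\frac{K^+-K}{h}-K'+Y^+-Y\Big],\,0\Big)+O(h\varepsilon).$$
By (9),
$$|\mathcal E_1(x)|^*_x\le(2+1/\eta)\max_{0\le s\le h}|\mathcal E(x+s)-\mathcal E(x)|^*_x+O(h\varepsilon).$$

For $R\le|x|\le3R/2$ the maximum is $O(h\varepsilon)$. For $3R/2\le|x|\le\rho-(k_0+1)h$, Cauchy's estimate on circles of radius $k_0h$ bounds it by $2\varepsilon/k_0$, since the norms at points $O(h)$ apart differ by a factor $1+O(h)$. Therefore
$$\|\mathcal E_1\|_{\rho-(k_0+1)h}\le\big(\tfrac25+O(h)\big)\varepsilon\le\varepsilon/2 .$$

**Step 4: conclusion.** Start from $\rho=3R$ and repeat Step 3 $\lfloor Rn/(k_0+1)\rfloor$ times. The errors decay geometrically. So $\mathcal D$ stays $O(h^2)$, the constants stay bounded, and the accumulated gauge transformation is $I+O(h)$. By (5), the final error is $O((4\Lambda^2)^{-n})$ on $|x|\le2R$.

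Up to factors $\pm2\pi i$, the singular points are among the coordinates of $Z'$. A change of $Z'$ of the size of the final error therefore makes them agree exactly with those of $\mathcal B$.

The product $A(1-h)\cdots A(0)$ and its inverse have norm at most $\Lambda^n$. Dropping the final error thus multiplies this product by $I+O(n4^{-n})$. ∎

Let $W=\operatorname{Hom}(\Gamma/\Gamma_0,\mathbb C)$. Orient the loops around the punctures so that $\oint d\lambda/\lambda=2\pi i$. Their distinct classes in $\Gamma/\Gamma_0$ extend to a basis of this free group. Let $\nu_1,\dots,\nu_s$ be the dual basis, and use it to identify $W$ with $\mathbb C^s$.

For $g:S\to\mathbb C$, define $\xi^g\in W$ by $\xi^g_\gamma=\langle g,\partial\gamma\rangle$. For $x=0,1$ put $G^g_x=\sum_ie^{g(x,\lambda_i)}\Pi_i(x)$.

**Proposition 7.** *The following relations hold, with all terms $O(h^2)$ lying in $W$:*
$$M_n(Z)\simeq M_n\big(Z\pm2\pi ih\nu_j+O(h^2)\big),\tag{10}$$
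$$G_1^g\,M_n(Z)\,(G^g_0)^{-1}\simeq M_n\big(Z+h\xi^g+O(h^2)\big)\quad\text{for bounded } g,\tag{11}$$
$$M_{n+1}(Z)\simeq M_n\big((1+h)Z+O(h^2)\big).\tag{12}$$

The transformations behind (10) may move singular points by $h$. They are analogous to Borodin's isomonodromy transformations [4].

*Proof.* Choose $\dot P$ along $\mathcal V$ with $dZ[\dot P]=2\pi i\nu_j$. Then $f=\exp\int\omega[\dot P]$ is a single-valued meromorphic function on $L$, and it can be normalized by $f|_S=1$. By the choice of $\nu_j$, locally in $x$ either $f$ or $f/\lambda$ is holomorphic and zero-free on all sheets.

Put $G=G_f$ and $B=G^+AG^{-1}$. In the first case, $B$ is the matrix of the pencil $(EG(G^+)^{-1},F)$. In the second, it is the matrix of $(E^+,F^+V^+V^{-1})$, where $V=G_{f/\lambda}$. Both local pencils equal $\mathcal P^Z+O(h)$.

The $\ell\times2\ell$ matrix $(E\ F)$ has full rank everywhere, so it has a holomorphic right inverse. Multiply each local pencil on the left so that its product with this right inverse is $I$. The local pencils then agree on overlaps and define a pencil $\mathcal B=\mathcal P^Z+h\mathcal E$, with $\mathcal E=O(1)$ on $|x|\le4R$.

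We have $M_n(\mathcal B)=M_n(Z)$. By (7), $\int_\gamma\omega[\mathcal E]=\int_\gamma df/f+O(h)$. Proposition 6 now gives (10) with the plus sign. The two singular points belonging to a generator of $\Gamma_0$ are either both fixed or both moved by $-h$, so the error lies in $W$.

For the minus sign take $B=G^{-1}AG^-$. Locally it equals $AG^{-1}G^-$ or $V^{-1}V^-A^-$. It replaces $M_n$ by $G(1-h)^{-1}M_nG(-h)\simeq M_n$, and the same argument applies. For (11), repeat the first argument with $dZ[\dot P]=\xi^g$ and $f|_S=e^g$.

Finally, let $\mathcal B(x)=\mathcal P^Z(x/(1+h))$. Then $M_{n+1}(Z)=A\big(\tfrac n{n+1}\big)M_n(\mathcal B)$. Since $\omega[-x\partial_xP]=-x\,d\lambda/\lambda$, Proposition 6 and (1) give
$$M_n(\mathcal B)\simeq M_n\big(Z+h(Z-\xi^g)+O(h^2)\big),\qquad g=x\log\lambda .$$
For this $g$ we have $G_1^g=A(1)$ and $G_0^g=I$, so (11) yields (12). The singular points have been multiplied by exactly $1+h$, so the error again lies in $W$. ∎

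### 3.3. Asymptotic behavior of the determinant

Suppose now that $Z(P_\circ)\in W$, as is the case for $P_\circ=P_z$. Fix $\xi_0\in\operatorname{Hom}(\Gamma,\mathbb C)$ with the value $2\pi i(\theta_{-q}-\theta_r)$ on each generator of $\Gamma_0$. If $\Gamma_0=0$, take $\xi_0=0$. For $Z\in W$ near $Z(P_\circ)$ and $\xi\in W$, put
$$\Phi_n(\xi)=M_n\big(Z+h(\xi_0+\xi)\big),\qquad N_n(Z)=\max_{|\xi|\le\rho_0}\|\Phi_n(\xi)\|,$$
where $|\cdot|$ is the maximum norm and $\rho_0$ is a large constant.

**Proposition 8.** *The limit $u(Z)=\lim n^{-1}\log N_n(Z)$ exists, and $|u|\le r\log\Lambda$. It is unchanged if the ball $|\xi|\le\rho_0$ is replaced by any other ball. Near $Z(P_\circ)$, the function $u$ is the maximum of finitely many functions $\operatorname{Re}Z_\gamma$. If $P_\circ=P_z$ and (2) holds at $z$, then*
$$\lim_{n\to\infty}\frac1n\log|\det(T_n-z)|=\int_0^1\log|a_r(x)|\,dx+u(Z(P_z)).\tag{13}$$

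*Proof.* **Growth.** For a small fixed $c>0$, the function $\log\|\Phi_n\|$ is plurisubharmonic on $|\xi|\le2cn$. Its absolute value there is at most $nr\log\Lambda$.

Let $y\in\mathbb R^s$ with $|y|\le cn$. Then $O(n)$ applications of (10) lead from $iy$ to a bounded point. Each contributes an error $O(h)$ to $\xi$ and a factor $1+O(h)$ to the norm. Hence $\|\Phi_n(iy)\|\le CN_n$, provided that $\rho_0$ is large.

Consider a subharmonic function on the unit disc which is at most $1$, and at most $0$ on the vertical diameter. By the two-constants theorem, it is at most $C|\operatorname{Re}\zeta|$ for $|\zeta|\le1/2$. Applying this in one variable at a time gives
$$\|\Phi_n(\xi)\|\le CN_n\,e^{C|\operatorname{Re}\xi|},\qquad|\xi|\le cn/2,\tag{14}$$
with $C$ independent of $n$ and $Z$.

**Limit functions.** By (14), the family $\Phi_n/N_n$ is normal on $W$, and its limits are nonzero entire functions. In particular, the maximum of $\|\Phi_n\|$ over any fixed ball is comparable to $N_n$.

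By (10), each limit is $2\pi i$-periodic in every variable. By (14), it is therefore a sum $\sum_{\gamma\in\mathcal K}C_\gamma e^{\xi_\gamma}$ over a finite set $\mathcal K\subset\Gamma/\Gamma_0$ independent of $Z$. Periodicity produces integer slopes here much as in Avila's quantization of acceleration [2].

Relation (11) gives $e^{\langle g,\partial\gamma\rangle}C_\gamma=G_1^gC_\gamma(G_0^g)^{-1}$ for all $g$. Thus $C_\gamma=0$ unless
$$\partial\gamma=\sum_{i\in I}(1,\lambda_i)-\sum_{j\in J}(0,\lambda_j),\qquad|I|=|J|=r.$$
We keep only these classes in $\mathcal K$; they all have degree $r$. For each of them, $C_\gamma$ is a multiple of the matrix unit $\Omega_\gamma$ with indices $(I,J)$, taken in the exterior powers of the eigenbases of $A(1)$ and $A(0)$.

The eigenvectors are $(1,\lambda_i,\dots,\lambda_i^{\ell-1})^T$. So $\mathbf e^T\Omega_\gamma\mathbf e$ is the product of a minor in the last $r$ rows of one Vandermonde matrix and a minor in the last $r$ columns of the inverse of another. The roots are distinct and nonzero, and hence both minors are nonzero:
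$$\mathbf e^T\Omega_\gamma\mathbf e\ne0 .\tag{15}$$

**The recurrence in $n$.** Let $\phi_n=\sum_{\gamma\in\mathcal K}v_{n,\gamma}\Omega_\gamma e^{\xi_\gamma}$ be a best approximation to $\Phi_n$ on $|\xi|\le\rho_0$. The description of the limit functions shows that $\Phi_n-\phi_n=o(N_n)$ locally uniformly on $W$, and that $|v_n|\asymp N_n$.

By (12), $\Phi_{n+1}(\xi)\simeq\Phi_n(\xi+Z+O(h))$. Consequently
$$v_{n+1,\gamma}=e^{Z_\gamma}v_{n,\gamma}+o(|v_n|).$$
By Lemma 3, $u(Z)$ exists and equals $\operatorname{Re}Z_\gamma$ for some $\gamma\in\mathcal K$.

**Convexity.** Estimate (14) also gives
$$n^{-1}\log N_n(Z')\le n^{-1}\log N_n(Z)+C|\operatorname{Re}(Z'-Z)|+O(h).$$
Hence the convergence is uniform, and $u$ is a continuous function of $\operatorname{Re}Z$ alone. It is plurisubharmonic, and therefore convex. A convex function that everywhere equals one of finitely many linear functions is the maximum of those with which it agrees on an open set.

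**The determinant.** Let $Z=Z(P_z)$ and assume (2). The numbers $\operatorname{Re}Z_\gamma$, $\gamma\in\mathcal K$, are then distinct. By Lemma 3, there is one $\gamma$ such that
$$\Phi_n(\xi)=v_{n,\gamma}\big(\Omega_\gamma e^{\xi_\gamma}+o(1)\big)$$
locally uniformly.

Apply Proposition 6 to $\mathcal P_{z,n}=\mathcal P^Z+O(h)$. The singular points of this pencil are the zeros of $a_{-q}$ and $a_r$, shifted by $-\theta_{-q}h$ and $-\theta_rh$ respectively. By the choice of $\xi_0$, we get $M_n(\mathcal P_{z,n})\simeq\Phi_n(\xi_n)$ with bounded $\xi_n\in W$. Now (3) and (15) give (13). ∎

### 3.4. The asymptotic eigenvalue distribution

*Proof of Theorem 2.* Condition (2) holds almost everywhere. So (13) shows that $\mu_n$ converges to a measure $\mu$, and that the potential $U$ of $\mu$ satisfies the formula in part 1 almost everywhere. Both sides of the formula are subharmonic, so it holds everywhere off $\Sigma$.

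The bound $|u|\le r\log\Lambda$ is valid near every $z_*$, including the points of $\Sigma$. Hence $\mu$ has no atoms. The offsets enter $u$ only through $\xi_0$, which proves part 3.

For part 2 we must show that only finitely many classes are needed near a point $z_*\in\Sigma$. The function $u$ is defined at all regular points of $\mathcal V$ near $P_{z_*}$ that have $Z\in W$. Let $z$ lie in a small punctured half-disc centered at $z_*$. Fix the basis and the branches in (8) there, and assume that $\operatorname{Im}Z_{\delta_i}(z)\ne0$ for all $i$.

For $\nu=\pm\nu_j$, consider the segment $Z(z)+\tau\nu$, $0\le\tau\le\tau_0$. Along it, each $Z_{\delta_i}$ moves horizontally and avoids zero. Hence (8) determines $\epsilon_i\neq0$, whose argument changes by less than $\pi$, and it then determines the $t_j$. If the half-disc and $\tau_0$ are small, all $\epsilon_i$ and $\psi_i$ stay small. Thus, with $\tau_0$ independent of $z$, the segment lifts to a path of regular points near $P_{z_*}$.

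On this path $u$ is a convex function of $\tau$, bounded in absolute value by $r\log\Lambda$. If $\gamma$ attains the maximum in Proposition 8 at $P_z$, then $\nu(\gamma)$ is at most the right derivative at $\tau=0$. Therefore
$$|\nu_j(\gamma)|\le 2r\log\Lambda/\tau_0,\qquad j=1,\dots,s.$$
This leaves finitely many classes modulo $\Gamma_0$. By continuity, $U-\int_0^1\log|a_r|$ equals one of finitely many functions $\operatorname{Re}Z_\gamma(z)$ at every point of the punctured half-disc.

By (8), each of these periods has the form
$$Z_\gamma=f_1+f_2\log(z-z_*)+f_3\sqrt{z-z_*},$$
with $f_1,f_2,f_3$ holomorphic near $z_*$. Their real parts are definable in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$. In this structure, any finite family of definable plane sets admits a compatible finite partition into points, open analytic arcs and connected open cells [6].

Cover a disc containing $\operatorname{supp}\mu$ by finitely many of the above half-discs and of the discs from part 1. Take a partition compatible with this cover, with $\Sigma$, and with the sets on which two of the functions $\operatorname{Re}Z_\gamma$ agree. On each open cell, $U$ is given by a single period and is harmonic.

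On an arc of the partition, the jump of the normal derivative gives the density $|Z_\gamma'-Z_{\gamma'}'|/2\pi$. By (6) this is the stated expression. After subdividing the arcs at finitely many points, the density on each arc vanishes either identically or only at isolated points. Since $\mu$ has no atoms, its support is the union of the closures of some of these arcs. ∎

## 4. Generic symbols and complex sampling Jacobi matrices

*Proof of Theorem 1.* **Admissibility.** In both families, (A1) holds almost everywhere.

In the banded family, (A2) holds when the coefficient of $x^d$ in $\lambda^q\sigma$ has $\ell$ distinct nonzero roots. By Sard's theorem, (A3) holds after adding $\beta_1x+\beta_2\lambda$, for almost every $(\beta_1,\beta_2)$.

In the Jacobi family, (A2) holds when $\deg b=d$ and $b/a$ does not tend to $\pm2$ at infinity. Given (A1), computing the Hessian shows that (A3) holds when the zeros of $b'\pm2a'$ are simple and differ from $0$, $1$ and the zeros of $a$.

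Thus almost every symbol in either family has a neighborhood on which the symbols are admissible, $0\notin\Sigma$, and the periods at $z=0$ are holomorphic.

**Nonresonance.** The group $\Gamma$ is countable. It therefore suffices to show that a class $\gamma$ of degree zero lies in $\Gamma_0$ whenever $Z_\gamma$ is constant on such a neighborhood.

Both $\partial_x\sigma$ and $x\partial_x\sigma$ are tangent to the family. By (6), $\int_\gamma d\lambda/\lambda=\int_\gamma x\,d\lambda/\lambda=0$. Together with (1), this shows that the pairing of $\log|\lambda|$ with the part of $\partial\gamma$ over $x=1$ is constant, and likewise over $x=0$.

In the banded family, the roots at either endpoint move independently. In the Jacobi family they are $\lambda^{\pm1}$, and they carry opposite multiplicities. In both cases we get $\partial\gamma=0$.

Recall that on a punctured compact Riemann surface, the forms with at most simple poles at the punctures span the first cohomology together with their conjugates. An integral cycle annihilated by all these forms is therefore zero in homology.

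In the banded family, the closure of $L$ is a smooth curve of bidegree $(d,\ell)$ in $\mathbb P^1\times\mathbb P^1$. It has genus $(d-1)(\ell-1)$, and $L^\circ$ omits $2d+\ell$ of its points. The forms in question thus make up a space of dimension $d(\ell+1)$. They are exactly the $\omega[\dot P]$ with $\deg_x\dot P\le d-1$. Hence $\gamma=0$.

In the Jacobi family, $L$ is the curve $y^2=b^2-4a^2$, where $y=a(\lambda-\lambda^{-1})$. Varying $b$ produces the forms $x^jdx/y$, $0\le j<d$. These span the forms whose only poles are simple poles at the two points over infinity. So $\gamma$ vanishes in $H_1(L)$, and it is a combination of loops around the punctures. Then $Z_\gamma=2\pi i\sum k_\zeta\zeta$, summed over the zeros $\zeta$ of $a$. These zeros move independently, so all $k_\zeta=0$. This means that $\gamma\in\Gamma_0$.

Theorem 2 now applies to almost every symbol in either family. ∎

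For constant $a$ there is an explicit sufficient condition, which involves no monotonicity.

**Proposition 9.** *Let $a\in\mathbb C\setminus\{0\}$, and let $b$ have degree $d\ge1$ and critical points $x_1,\dots,x_{d-1}$. The symbol $b(x)+a(\lambda+\lambda^{-1})$ is admissible and nonresonant in each of the following cases.*

1. *$d=1$. This includes $Q_n^{(\alpha)}$ for all $\alpha\in\mathbb C\setminus\{0\}$.*
2. *$d\ge2$, the $2d+2$ numbers $b(x)\pm2a$ with $x=0,1,x_1,\dots,x_{d-1}$ are distinct, and $x_1+\dots+x_{d-1}\notin\mathbb R$.*

*Proof.* Admissibility follows from the conditions in the preceding proof. By countability, it suffices to show that a class $\gamma$ of degree zero vanishes if $\operatorname{Re}Z_\gamma(z)\equiv0$.

Let $d=1$. Then $L\cong\mathbb C^*$, and (6) gives $\int_\gamma d\lambda/\lambda\equiv0$. The derivative of this integral in $z$ is a combination of the independent functions $((z-b(x))^2-4a^2)^{-1/2}$, $x=0,1$. Its coefficients are, up to sign, twice the multiplicities in $\partial\gamma$. Hence $\partial\gamma=0$, and then $\gamma=0$.

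Let $d\ge2$. Each point of $\Sigma$ has a single vanishing class $\delta$, and $\operatorname{Re}Z_\delta\not\equiv0$ by (8). So continuation around that point cannot add a nonzero multiple of $\delta$ to $\gamma$.

At a tangency, this says that the two colliding points have equal multiplicities in $\partial\gamma$. Since $\gamma$ has degree zero, $\partial\gamma=0$. At a node, it says that the intersection number $\gamma\cdot\delta$ vanishes.

By Lefschetz theory, the nodal vanishing cycles span the kernel of $H_1(L)\to H_1(\mathbb C\times\mathbb C^*)$. Together with a loop $\gamma_\infty$ around one of the two points at infinity, they span $H_1(L;\mathbb Q)$. Hence $\gamma$ lies in the radical of the intersection form, which is $\mathbb Z\gamma_\infty$. A residue computation gives
$$Z_{\gamma_\infty}=\pm\frac{2\pi i\,d}{d-1}\,(x_1+\dots+x_{d-1}).$$
The real part of this number is nonzero, so $\gamma=0$. ∎

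**Remark 10.** For $\theta_j=j/2$, Shapiro [15, Theorem 1.3] compares every subsequential limit of $\mu_n$ with the average of the frozen Toeplitz distributions. The potential of the limit is at most that of the average, with equality outside the support of the average. Together with Theorem 1, this gives his mother-body conjecture [15, Conjecture 1.2] for almost every polynomial symbol, where we do not claim analyticity of the arcs at their endpoints.

Two cases remain open. The first is that of coefficients analytic only near $[0,1]$, since Proposition 6 needs a large disc. The second is that of resonant symbols, for which several terms of $\phi_n$ could have equal size and cancel. Constant $a$ with a real polynomial $b$ of degree at least two is an example of a resonant symbol.
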